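\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
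\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[An Atiyah--Jones theorem for Ulrich bundles]{An Atiyah--Jones theorem for Ulrich bundles \\ on Fano 3-folds of index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano 3-fold of Picard number 1, index 2 and degree $d\geq 3$. We determine the integral cohomology ring of the moduli stack of Ulrich bundles of rank $r$ on $X$ in a range of degrees growing linearly with $r$. It is that of $\BU\times \U^{b_3(X)}\times F_d$, where $F_d$ is the homotopy fiber of multiplication by $d$ on $\BU$. In particular, the Betti numbers of the moduli spaces of stable Ulrich bundles stabilize as the rank grows, and we compute their limits.
\end{abstract}

\maketitle

\section{Introduction}

There are three families of smooth Fano 3-folds of Picard number 1 and index 2 whose ample generator is very ample: cubic 3-folds $V_3$, intersections of two quadrics $V_4$, and the linear section $V_5$ of $\Gr(2,5)$. On each of them, stable Ulrich bundles of rank $r\geq 2$ exist and form a smooth moduli space $M^s(r)$ of dimension $r^2+1$. For cubics this is due to Casanellas and Hartshorne \cite{CH} and Lahoz, Macr\`i and Stellari \cite{LMS}. It was proved for $V_4$ by Cho, Kim and Lee \cite{CKL}, and for $V_5$ by Lee and Park \cite{LP}. Ciliberto, Flamini and Knutsen \cite{CFK} later gave a uniform existence proof.

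In each case $M^s(r)$ is open in a moduli space of objects of the Kuznetsov component of $V_d$. These objects are Kronecker modules for $V_5$ and bundles on a curve of genus 2 for $V_4$. For $V_3$ they are Bridgeland stable objects, by work of Feyzbakhsh and Pertusi \cite{FP}, who deduced irreducibility. In rank 2 there are explicit compactifications \cite{Druel,Qin}. In higher rank, we know of no result on the topology of $M^s(r)$ beyond connectedness. The difficulty is that the Ulrich locus is the complement of a singular determinantal divisor. Its topology therefore differs from that of the ambient moduli space already in degree one, however large the rank is.

Atiyah and Jones \cite{AJ} predicted that moduli spaces of instantons of large charge approximate a space of purely topological data, and this was proved in \cite{BHMM}. We prove a homological statement of this kind for Ulrich bundles, with the rank in place of the charge. Let $\U$ be the infinite unitary group. Let $F_d$ be the homotopy fiber of the map $\BU\to\BU$ representing multiplication by $d$ in K-theory. Its homotopy groups are $\ZZ/d$ in odd degrees and zero in even degrees. Write $b_3(V_d)=2g$, so that $g=5,2,0$ for $d=3,4,5$.

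\begin{theo}\label{intro}
Let $X$ be any smooth Fano 3-fold of Picard number 1, index 2 and degree $d\in\{3,4,5\}$, and let $\fU_r$ be the moduli stack of Ulrich bundles of rank $r$ on $X$. There is a constant $c>0$ such that the following hold for all sufficiently large $r$.
\begin{enumerate}
\item For $i\leq cr$ there are isomorphisms, compatible with cup products,
$$H^i(\fU_r,\ZZ)\cong H^i(\BU\times F_d\times \U^{2g},\ZZ).$$
\item For $i\leq cr$, the Betti number $b_i(M^s(r))$ is the coefficient of $t^i$ in
$$\prod_{j\geq 1}(1+t^{2j-1})^{2g}\Big/\prod_{j\geq 2}(1-t^{2j}).$$
\item We have $H_1(M^s(r),\ZZ)\cong\ZZ^{2g}\oplus\ZZ/d$. The class in $H^3(M^s(r),\ZZ)$ which obstructs the existence of a universal bundle has order exactly $r$.
\end{enumerate}
\end{theo}

The space in (1) is the one obtained by imposing the Ulrich vanishing conditions in topological K-theory. The three conditions determine the class of an Ulrich bundle in terms of its rank, but in families they determine it only up to $d$-torsion. This accounts for the factor $F_d$.

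The proof treats the three families together, using stability conditions on the Kuznetsov component, as was suggested in \cite{LP}. It has three steps. We first compute the stable cohomology of the stacks of semistable objects. For $V_5$ this is elementary, and for $V_4$ it is due to Atiyah and Bott \cite{AB}. To include the cubic we adapt the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES} and Markman \cite{Markman}. Next we show that the determinantal divisor has generic singularities outside a locus of large codimension, and that its Brill--Noether strata are resolved by large open parts of vector bundles over other moduli stacks. Finally we assemble the strata by means of Vassiliev's conical resolution of the determinant \cite{Vassiliev}.

\medskip
\noindent\textbf{Conventions}.
The ground field is $\CC$, and singular cohomology has integer coefficients. A map is called an \emph{$n$-equivalence} if it induces isomorphisms on $H^i$ for all $i\leq n$. The constants $c_i$, $C_i$ are positive and depend only on $X$ and the fixed choices made below, as do the constants implicit in $O(\cdot)$.

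\section{Preliminaries}

Throughout, $X$ is as in Theorem \ref{intro}, embedded in $\PP^{d+1}$ by the ample generator $H$.

\subsection{Ulrich bundles}

\begin{defi}
A vector bundle $E$ on $X$ is \emph{Ulrich} if $E(-1)$, $E(-2)$ and $E(-3)$ have no cohomology.
\end{defi}

A coherent sheaf on $X$ is an Ulrich bundle exactly when its direct image under a finite linear projection $X\to\PP^3$ is trivial. Ulrich bundles are semistable, and a non-stable one is an extension of Ulrich bundles of smaller rank. We refer to \cite{Beauville,CH} for these facts.

\subsection{The Kuznetsov component}

Let $\Ku$ be the category of objects $F\in\mathrm{D}^b(X)$ with $H^*(X,F)=H^*(X,F(-1))=0$, and let $\sS$ be its Serre functor. The rank and the first Chern class identify the numerical Grothendieck group $\Lambda$ of $\Ku$ with $\ZZ^2$ \cite{Kuz09}. The ideal sheaf $I_\ell$ of a line lies in $\Ku$ and has class $\kappa=(1,0)$.

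Put $M=\Omega_{\PP^{d+1}}(1)|_X$. Since $X$ is projectively normal, the globally generated bundle $M(1)$ has $d^2+1$ sections and no higher cohomology. Define a bundle $R\in\Ku$ by
$$0\to R\to\cO^{\oplus (d^2+1)}\to M(1)\to 0 .$$
Combining this with $0\to M(1)\to\cO(1)^{\oplus(d+2)}\to\cO(2)\to0$, we get
\begin{equation}\label{adj}
\Ext^i(R,F)\cong H^{i+2}(X,F(-2))\qquad\text{for }F\in\Ku .
\end{equation}
In particular $\Hom(R,R)\cong H^1(X,M(-1))=\CC$. The class of $R$ is $d\beta$, where $\beta=(d-1,-1)$, and $\kappa,\beta$ is a basis of $\Lambda$.

Suppose that $F\in\Ku$ has class $(r,e)$. Its Hilbert polynomial vanishes at $0$ and $-1$, and the two leading coefficients then give $\chi(F(-2))=de$. Serre duality gives $\chi(I_\ell,F)=\chi(F,\cO_\ell(-2))=-r-e$. Hence
\begin{equation}\label{euler}
\chi(\kappa,\kappa)=\chi(\beta,\beta)=-1,\qquad \chi(\beta,\kappa)=0,\qquad\chi(\kappa,\beta)=2-d .
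\end{equation}
If $E$ is Ulrich of rank $r$, then $E(-1)$ is an object of $\Ku$ of class $r\kappa$.

\subsection{Stability conditions}

For a Bridgeland stability condition $\sigma=(Z,\cP)$, we write $\cP(t)$ for the semistable objects of phase $t$. The \emph{phases} of an object are those of its Harder--Narasimhan factors. We put $|v|=|Z(v)|$. The following statement collects known results.

\begin{theo}\label{known}
There is a stability condition $\sigma$ on $\Ku$, with $Z\colon\Lambda\otimes\RR\to\CC$ an isomorphism, which has the following properties.
\begin{enumerate}
\item The sheaves $I_\ell$ are stable of a common phase $\phi$, and $E(-1)\in\cP(\phi)$ for every Ulrich bundle $E$.
\item If $d=4$ or $5$, then $0<\phi<1$, the heart $\cP(0,1]$ is hereditary, and $\Ku$ is its derived category. For $d=4$ it is the category of coherent sheaves on a curve of genus 2 with slope stability, and the $I_\ell$ are the line bundles of a fixed degree. For $d=5$ it is the category of representations of the Kronecker quiver with 3 arrows with King's stability, and $\kappa$ is the dimension vector $(1,1)$.
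\item If $d=3$, then $\sS\cP(t)=\cP(t+5/3)$ for all $t$. The $I_\ell$ are the only objects of $\cP(\phi)$ of class $\kappa$. Moreover $\sS I_\ell=K_\ell[2]$, where $K_\ell$ is the rank 2 bundle $\ker(\cO^{\oplus3}\to I_\ell(1))$.
\item Semistability is open in families, and the semistable objects of given class and phase form an Artin stack of finite type. For a primitive class of phase sufficiently close to $\phi$, there is a nonempty projective fine moduli space of stable objects.
\end{enumerate}
\end{theo}

For $d=5$ see \cite{King,Kuz12,LP}, and for $d=4$ see \cite{BO,Kuz12,CKL}. For $d=3$, the stability conditions were constructed in \cite{BLMS}. Pertusi and Yang \cite{PY} proved that they form one $\widetilde{\GL}{}^+_2(\RR)$-orbit, which is preserved by $\sS$, and they classified the objects of class $\kappa$. One has $\sS^3=[5]$, and $\sS[-1]$ is the twist by $\cO(1)$ followed by left mutation through $\cO$ \cite{Kuz04}. This gives (3) for a suitable point of the orbit. The semistability of Ulrich bundles is \cite[Proposition 6.2]{FP}, and (4) is contained in \cite{BLMNPS,LLPZ}.

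There is no ambiguity of shift in (1). Indeed, suppose that two semistable sheaves with classes in $\ZZ_{>0}\kappa$ have phases differing by $2n$. By (2), (3) and \eqref{euler}, they have nonzero $\Ext^{1-2n}$ in one direction and nonzero $\Ext^{1+2n}$ in the other, so $n=0$.

\subsection{Topology of families}

An Artin stack of finite type has an underlying homotopy type, and a perfect complex on it has a class in topological K-theory (see \cite{Blanc}). The projection of a vector bundle is a homotopy equivalence. If a closed substack of a smooth stack has codimension at least $n$, then the inclusion of its complement is a $(2n-2)$-equivalence.

The cohomology of $X$ is torsion free, and its even part is generated by the classes of $X$, a hyperplane section, a line and a point. Thus $K^0(X)$ has the basis $[\cO],[\cO(1)],\kappa,\beta$. The Chern character identifies $K^1(X)$ with $H^3(X)$, and we choose a basis $\gamma_1,\dots,\gamma_{2g}$ of this group. Let $\cF$ be a family of objects of $\Ku$ over a base $T$. Its K\"unneth decomposition has the form
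$$[\cF]=u\otimes\kappa+w\otimes\beta+\sum_j z_j\otimes\gamma_j,\qquad u,w\in K^0(T),\quad z_j\in K^1(T).$$
The other two components vanish because $\cF$ and $\cF(-1)$ have zero direct image on $T$. After subtracting the ranks of $u$ and $w$, the components define a map
$$\tau=(u,w,z_1,\dots,z_{2g})\colon T\to\bB:=\BU\times\BU\times\U^{2g}.$$
It is additive in exact triangles, up to homotopy. By \eqref{euler} and the Riemann--Roch theorem in K-theory, on a variety $T$ we have
\begin{equation}\label{index}
[\RHom(R,\cF)]=-d\,w\in K^0(T).
\end{equation}

\section{Ulrich bundles on $V_3$, $V_4$ and $V_5$}

\subsection{Generalities}

We begin by showing that the Ulrich condition is orthogonality to a single stable object.

\begin{prop}\label{Rstable}
Up to an even shift, $R$ is $\sigma$-stable of a phase $\psi$ with $\phi-1<\psi<\phi$. We have $\psi=\phi-1/3$ if $d=3$, and $\psi>0$ if $d=4,5$.
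\end{prop}

\begin{proof}
Let $d=5$, and let $\mathcal T$ and $\mathcal Q$ be the tautological subbundle and quotient bundle. By \cite[Section 3]{LP}, $R$ is the cokernel of a map $\mathcal T^{\oplus5}\to\mathcal Q^{*\oplus10}$, that is, a representation of dimension vector $(5,10)$. If $d=4$, the simple object $R$ is a shift of a sheaf on the curve. By \eqref{euler}, the shift is even, and the sheaf has rank 4 and slope one less than that of $I_\ell$.

In both cases we may therefore regard $R$ as an object of the heart. Choose an Ulrich bundle $E$. Then $\Ext^1(R,E(-1))=0$, and so $\Ext^1(R',E(-1))=0$ for every subobject $R'\subset R$. Thus $\chi(R',\kappa)\geq0$, which by \eqref{euler} means that $R$ is semistable.

Suppose that $d=4$ and $R$ is not stable. Its Jordan--H\"older factors have rank at most 3. By a theorem of Raynaud \cite{Raynaud}, a semistable bundle of rank at most 3 and slope 1 on a curve of genus 2 has no cohomology after a general twist of degree zero. Hence $\RHom(R,I_\ell)=0$ for general $\ell$. This contradicts \eqref{adj}, because $H^2(X,I_\ell(-2))\cong H^1(\cO_\ell(-2))\neq0$.

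For $d=5$, the group $\mathrm{SL}_2$ acts on $X$ with $H^0(\mathcal T^*)$ irreducible \cite{MU}. The 5-dimensional space of the representation $R$ is $\Ext^1(R,\mathcal T)^*\cong H^0(\mathcal T^*)$. The sum of the stable subobjects of $R$ of phase $\psi$ is invariant, so it is all of $R$. Thus $R$ is polystable, and it is stable because it is simple.

Now let $d=3$, so that $R=\wedge^2M$. The bundle $M\subset\cO^{\oplus5}$ has $c_1=-H$ and no sections, so it is slope stable. Hence $R$ is slope semistable of slope $-1/2$, and so is $K_\ell$. Consider the stability condition of \cite{BLMS,PY} defined by tilting at slope $-1/2$. The objects $R[1]$ and $K_\ell[1]$ lie in the first tilted heart and have tilt slope $+\infty$. The second tilt only rotates phases, so both are semistable of the same phase in $\Ku$. Thus $R\in\cP(\phi-1/3)$.

If $R$ were not stable then, having class $3\beta$, it would have a subobject or a quotient of class $\beta$ in $\cP(\phi-1/3)$. By Theorem \ref{known}(3), this would be some $K_\ell$. But
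$$\Hom(R,K_\ell)\cong H^2(X,K_\ell(-2))\cong H^1(X,I_\ell(-1))=0.$$
Since $R^*\cong R(1)$ and $K_\ell^*\cong K_\ell(1)$, we also have $\Hom(K_\ell,R)=0$.
\end{proof}

We replace $R$ by this shift, which changes neither its class nor the condition $\RHom(R,F)=0$. Fix $\eta>0$ so small that $\phi+3\eta-1<\psi<\phi-3\eta$, that Theorem \ref{known}(4) applies to phases within $3\eta$ of $\phi$, and that the following two statements hold. If $A$ and $B$ are semistable with phases $s,t\in[\psi,\phi+3\eta]$, then
\begin{align}
\Ext^i(A,B)&=0\quad\text{for }i\geq2 &&\text{if }s\leq t+6\eta,\label{van}\\
\chi(A,B)&\leq-c_0|A||B| &&\text{if }s\geq t.\label{neg}
\end{align}
The first follows from Theorem \ref{known}(2), (3) and Serre duality. For the second, \eqref{euler} gives
$$\chi(x\kappa+y\beta,\,x'\kappa+y'\beta)=-xx'-yy'-(d-2)xy'.$$
This is negative for nonzero real classes with $\psi\leq t\leq s\leq\phi$. By compactness, \eqref{neg} holds when $\eta$ is small.

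For $v\in\Lambda$ of phase in $[\phi,\phi+\eta]$, let $\fM_v$ be the stack of semistable objects of class $v$ and of that phase. Let $\fN_v\supset\fM_v$ be the stack of objects of class $v$ with phases in $(\phi-3\eta,\phi+3\eta)$. Only finitely many Harder--Narasimhan types occur in $\fN_v$, so it is of finite type. By \eqref{van}, both stacks are smooth of dimension $-\chi(v,v)$.

\begin{lemm}\label{ulrich}
The assignment $E\mapsto E(-1)$ identifies $\fU_r$ with the open substack of $\fM_{r\kappa}$ on which $\RHom(R,F)=0$.
\end{lemm}

\begin{proof}
One inclusion follows from Theorem \ref{known}(1) and \eqref{adj}. Conversely, suppose that $F\in\fM_{r\kappa}$ and $\RHom(R,F)=0$. The direct image of $F$ on $\PP^3$ is right orthogonal to $\cO,\cO(1),\cO(2)$, so it is a sum of shifts of $\cO(-1)$. Hence every cohomology sheaf of $F(1)$ is an Ulrich bundle. By Theorem \ref{known}(1), the filtration of $F$ by truncations is then its Harder--Narasimhan filtration. Since $F\in\cP(\phi)$, it is a sheaf.
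\end{proof}

\begin{lemm}\label{unstable}
The non-stable objects of class $v$ with phases in $[\psi,\phi+3\eta]$ form a locus of dimension at most $-\chi(v,v)-c_1|v|$.
\end{lemm}

\begin{proof}
Such an object has a filtration with at least two semistable factors, of weakly decreasing phases. There are finitely many possibilities for the classes $a_1,a_2,\dots$ of the factors. By \eqref{van}, the stack of filtered objects of a given type is smooth of dimension
$$-\sum_{i\leq j}\chi(a_j,a_i)=-\chi(v,v)+\sum_{i<j}\chi(a_i,a_j).$$
If $\delta$ is the least norm of a nonzero element of $\Lambda$, then $\sum_{i<j}|a_i||a_j|\geq\delta|v|/2$. Now apply \eqref{neg}.
\end{proof}

\subsection{Cohomology of the stacks of semistable objects}

We approximate $\fM_v$ by projective varieties. This allows us to use the diagonal argument even when $v$ is not primitive.

\begin{prop}\label{approx}
Let $v$ have phase in $[\phi,\phi+\eta]$, and let $\nu>0$. There is a smooth projective variety $Y$ which is open in a vector bundle over $\fM_v$, with complement of codimension at least $\nu$ in every fiber, such that $\tau^*\colon H^*(\bB)\to H^*(Y)$ is surjective.
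\end{prop}

\begin{proof}
Let $t$ be the phase of $v$, and let $v_0$ be the primitive class on its ray. Complete $v_0$ to a basis $v_0,p$ of $\Lambda$, with $p$ of phase in $(t,\phi+2\eta)$. We are free to add to $p$ any positive multiple of $v_0$. Fix a stable object $P$ of class $p$. By \eqref{van}, the spaces $\Ext^1(P,F)$ form a vector bundle over $\fM_v$. A point $(F,\xi)$ of this bundle gives a triangle
$$F\to G\xrightarrow{f}P\xrightarrow{\xi}F[1].$$
Let $Y$ be the open substack on which $G$ is stable.

The classes of the Harder--Narasimhan factors of $G$ are nonnegative integral combinations of $v_0$ and $p$, and exactly one of them involves $p$. Also $v+p$ is primitive. So $G$ fails to be stable exactly when it has a nonzero map to a stable object $T\in\cP(t)$. Equivalently, $\xi$ maps to zero in $\Ext^1(P,T)$ for some stable quotient $T$ of $F$ in $\cP(t)$. For a given quotient, this is a linear condition of codimension $-\chi(P,T)$ by \eqref{van}. The quotients vary in a family whose dimension is bounded independently of $p$. By \eqref{neg}, the assertion on the codimension holds when $|p|$ is large.

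Conversely, let $G$ be stable of class $v+p$, and let $f\colon G\to P$ be nonzero. In the heart $\cP[t,t+1)$ the coefficient of $p$ is nonnegative, and it vanishes exactly on $\cP(t)$. The image of $f$ is a nonzero quotient of $G$, so its coefficient is 1. Hence the kernel and the cokernel lie in $\cP(t)$, and the cokernel is zero by the stability of $P$. It follows that $Y$ parametrizes stable objects $G$ of class $v+p$ together with a line in $\Hom(G,P)$. It is therefore projective by Theorem \ref{known}(4). It is smooth of dimension $-\chi(v+p,v)$.

On $Y\times Y$, the spaces $\Ext^1(G_1,F_2)$ form a vector bundle $\mathcal W$ of rank $\dim Y$, since the other Ext groups vanish. It has the section $\xi_2\circ f_1$. Over any base, this section vanishes exactly when $f_1$ lifts to a map $G_1\to G_2$. Such a lift is unique, and it is an isomorphism by stability. So the zero scheme of the section is the diagonal, and $[\Delta]=c_{\dim Y}(\mathcal W)$.

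The class of $\mathcal W$ in topological K-theory is a universal expression in the K\"unneth components of the two families. Thus it is pulled back from $\bB\times\bB$. As $H^*(\bB)$ is free of finite type, we can write $[\Delta]=\sum_i\tau^*a_i\otimes\tau^*b_i$ with integral classes $a_i,b_i$. Every homogeneous $x\in H^*(Y)$ then satisfies
$$x=\sum_i\pm\Big(\int_Y\tau^*b_i\cup x\Big)\tau^*a_i.\qedhere$$
\end{proof}

\begin{prop}\label{ambient}
If $v$ has phase in $[\phi,\phi+\eta]$ and $|v|$ is large, then the maps $\tau\colon\fM_v\to\bB$ and $\tau\colon\fN_v\to\bB$ are $c_2|v|$-equivalences.
\end{prop}

\begin{proof}
Letting $\nu$ grow in Proposition \ref{approx}, we see that $H^*(\bB)\to H^*(\fM_v)$ is surjective. By Lemma \ref{unstable}, $\fM_v$ and $\fN_v$ have the same cohomology in a range linear in $|v|$. It remains to show that $H^*(\bB)\to H^*(\fN_v)$ is injective in such a range. Since $H_*(\bB)$ is free, it suffices to prove surjectivity in homology.

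Fix a stable object $Q$ of phase in $(\phi-3\eta,\phi)$ whose class $q$ forms a basis of $\Lambda$ with $\kappa$. We use this basis to identify the two factors $\BU$ of $\bB$. Let $\Sigma$ be the surface of lines on $X$, and let $L$ be the universal line bundle on $B\Gm\simeq\CC\PP^\infty$. Consider the families $I_\ell\otimes L$ on $\Sigma\times B\Gm$ and $Q\otimes L$ on $B\Gm$. We claim that the images of the homology of these two bases generate the Pontryagin ring $H_*(\bB)$.

For fixed $\ell$, we obtain the standard polynomial generators of the two copies of $H_*(\BU)$. The cylinder map $H_1(\Sigma)\to H^3(X)$ is surjective, by \cite{CG} for $d=3$ and by \cite{Reid} for $d=4$. So for each $j$ there is a loop in $\Sigma$ along which the family $I_\ell$ has class $\kappa+\theta\otimes\gamma_j$, where $\theta$ generates $K^1(S^1)$. On $S^1\times\CC\PP^\infty$ we then have $z_j=\theta\otimes L$, and the other odd components vanish. The map to $\U$ defined by $\theta\otimes L$ yields the standard exterior generators of $H_*(\U)$. Together with the polynomial generators already obtained, this proves the claim.

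If $a\leq c_2|v|$ and $c_2$ is small, then $v-a\kappa-aq$ is the class of a semistable object $G_0$ of phase in $(\phi-3\eta,\phi+3\eta)$. The family
$$\bigoplus_{i=1}^a I_{\ell_i}\otimes L_i\ \oplus\ \bigoplus_{i=1}^aQ\otimes L_i'\ \oplus\ G_0$$
defines a map $(\Sigma\times B\Gm)^a\times(B\Gm)^a\to\fN_v$. A class of degree at most $a$ in $H_*(\bB)$ is a combination of products of at most $a$ generators, so it comes from this family.
\end{proof}

\subsection{Brill--Noether loci}

In this subsection, subobjects, quotients and images are taken in the heart
$$\cH=\cP(\phi+2\eta-1,\phi+2\eta].$$
The additive function $-\mathrm{Im}(e^{-i\pi(\phi+2\eta)}Z)$ is nonnegative on $\cH$. On objects with phases in $[\psi,\phi+\eta]$ it is comparable to $|Z|$. Hence, if such an object $A$ is a subquotient of $T\in\cH$, then
\begin{equation}\label{size}
|A|\leq C_1|T|.
\end{equation}

\begin{lemm}\label{petri}
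Let $G\in\fM_v$, and let $A\subset G$ be a subobject whose phases are at least $\psi$. Then $G/A$ has phases in $[\phi,\phi+2\eta]$, we have $\Ext^i(A,G)=0$ for $i\neq0,1$, and $\Ext^1(G,G)\to\Ext^1(A,G)$ is surjective. Consequently, for fixed $A$, the stack of pairs $(G,\,A\to G)$ is smooth of dimension $-\chi(v,v)+\chi(A,G)$ at this point.
\end{lemm}

\begin{proof}
The phases of a quotient of $G$ are at least that of $G$, and the phases of a subobject are at most that of $G$. So \eqref{van} gives $\Ext^i(A,G)=0$ for $i\geq2$, and also $\Ext^2(G/A,G)=0$. The latter implies the surjectivity. Locally on $\fM_v$, represent $\RHom(A,G)$ by a map of bundles $\cV_0\to\cV_1$. The stack of pairs is the zero locus of the induced section of $\cV_1$ on the total space of $\cV_0$. The surjectivity says that this section is transverse to zero.
\end{proof}

\begin{defi}
An object $G$ is \emph{$m$-general} if $\Hom(T,G)=0$ for every semistable object $T$ of phase in $(\psi,\phi+\eta]$ with $|T|\leq m$.
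\end{defi}

\begin{lemm}\label{general}
Let $v=r\kappa-j\beta$, where $0\leq j\leq m$ and $1\leq m^2\leq c_3r$. If $c_3$ is small enough, there is an open substack $\fM_v^{\mathrm{gen}}\subset\fM_v$ of $m$-general objects whose complement has codimension at least $r/2$.
\end{lemm}

\begin{proof}
For small $c_3$, the phase of $v$ lies in $[\phi,\phi+\eta]$. Suppose that $T\to G$ is a nonzero map as in the definition, and let $A$ be the first Harder--Narasimhan factor of its image. Then $A$ is a semistable subobject of $G$ of phase in $(\psi,\phi+\eta]$, and $|A|\leq C_1m$ by \eqref{size}. Its class is $a=x\kappa+y\beta$ with $x\geq1$, so $\chi(a,\kappa)\leq-1$.

There are finitely many such classes, and for each of them the objects $A$ form a stack of dimension $-\chi(a,a)$. By Lemma \ref{petri}, the objects $G$ which arise form a constructible locus of codimension at least
$$\chi(a,a)-\chi(a,v)\geq r-O(m^2).$$
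We remove its closure.
\end{proof}

\begin{lemm}\label{evaluation}
Let $G\in\fM_v$ be $m$-general, and let $K\subset\Hom(R,G)$ be a subspace of dimension $k$, where $C_1(k+1)|R|\leq m$. Then $K\otimes R\to G$ is injective in $\cH$. Its cokernel $C$ has phases in $[\phi,\phi+2\eta]$ and satisfies $\Ext^i(C,R)=0$ for $i\neq1$.
\end{lemm}

\begin{proof}
The image $I$ has phases in $[\psi,\phi+\eta]$. By \eqref{size} and $m$-generality, its first Harder--Narasimhan factor has phase $\psi$. Thus $I\in\cP(\psi)$. Since $R$ is a simple object of $\cP(\psi)$ by Proposition \ref{Rstable}, the kernel has the form $K'\otimes R$ with $K'\subset K$. It follows that $K'=0$. The phases of $C$ are given by Lemma \ref{petri}, and they imply that $\Ext^i(C,R)=0$ for $i\leq0$. For $d=4,5$, the vanishing for $i\geq2$ follows from heredity.

For $d=3$ we have $\Ext^i(C,R)^*\cong\Hom(\sS^{-1}R[i],C)$, and $\sS^{-1}R[i]$ is stable of phase $\phi+i-2$. So only $i=2$ needs an argument. Put $T=\sS^{-1}R[2]$, and note that $|T|=|R|$. Given a map $T\to C$, pull back the extension $G$ to obtain
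$$0\to K\otimes R\to\widehat T\to T\to0$$
together with a map $\widehat T\to G$. As before, the image $\widehat I$ of this map lies in $\cP(\psi)$. The image of $T$ in $C$ is $\widehat I/(K\otimes R)$, which also lies in $\cP(\psi)$. It is a quotient of $T\in\cP(\phi)$, so it is zero.
\end{proof}

Apply Lemma \ref{petri} to $A=R^{\oplus k}$ and divide by $\GL_k$. We find that, on $\fM_v^{\mathrm{gen}}$,
\begin{equation}\label{BN}
\operatorname{codim}\{G:\dim\Hom(R,G)\geq k\}\geq k\,(k-\chi(R,v))
\end{equation}
whenever $C_1(k+1)|R|\leq m$.

We now choose the parameters. Let $\varepsilon>0$ be small and $r$ large, and put
$$n=\lfloor\varepsilon\sqrt r\rfloor,\qquad m=C_2n .$$
Here $C_2\geq d$ is fixed so that $C_1(k+1)|R|\leq m$ for all $k\leq(d^2+2)n$. Then $\varepsilon$ is chosen so small that Lemma \ref{general} applies, and that the bounds linear in $r$ above dominate the finitely many terms of size $O(n^2)$ below. Let
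$$\fM^\circ=\{F\in\fM_{r\kappa}^{\mathrm{gen}}:\dim\Hom(R,F)\leq2n\}.$$
By \eqref{BN}, its complement in $\fM_{r\kappa}$ has codimension at least $n^2$. Let $\fZ_k$ be the stack of pairs $(F,K)$, where $F\in\fM^\circ$ and $K\subset\Hom(R,F)$ is a subspace of dimension $k$.

\begin{prop}\label{strata}
For $0\leq k\leq n$, the stack $\fZ_k$ is smooth, and the map
$$\fZ_k\to\bB\times\BU(k),\qquad(F,K)\mapsto(\tau(F),K)$$
is an $n^2$-equivalence.
\end{prop}

\begin{proof}
Put $v=r\kappa-k[R]$, so that $\chi(R,v)=kd^2$. Let $\fN'\subset\fN_v$ be the open substack on which $\Ext^i(C,R)=0$ for $i\neq1$. It contains $\fM_v^{\mathrm{gen}}$, by Lemma \ref{evaluation} applied to the zero subspace. By Lemmas \ref{unstable} and \ref{general} and Proposition \ref{ambient}, the map $\tau\colon\fN'\to\bB$ is an $n^2$-equivalence.

Let $\fE$ be the vector bundle over $\fN'\times B\GL_k$ with fiber $\Ext^1(C,R)\otimes K$. It parametrizes triangles
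$$K\otimes R\to F\to C\to K\otimes R[1],$$
and it is smooth of dimension $-\chi(v,v)-k\chi(v,R)-k^2=r^2-k^2$. In such a triangle, $K\to\Hom(R,F)$ is injective because $\Ext^{-1}(R,C)=0$. By Lemma \ref{evaluation}, $\fZ_k$ is the open substack of $\fE$ on which $F\in\fM^\circ$.

The map $(\tau(C),K)\colon\fE\to\bB\times\BU(k)$ is an $n^2$-equivalence. Since $[F]=[C]+K\otimes[R]$, the map $(\tau(F),K)$ differs from it by a homotopy equivalence of the target. It therefore suffices to show that the complement of $\fZ_k$ in $\fE$ has codimension at least $n^2$.

By \eqref{BN}, the locus in $\fM_v^{\mathrm{gen}}$ where $\dim\Hom(R,C)\geq(d^2+1)n$ has codimension at least $n^2$. So we need only consider points of $\fE$ with $C\in\fM_v^{\mathrm{gen}}$ and $\dim\Hom(R,C)<(d^2+1)n$. At such a point, $F$ has phases in $[\psi,\phi+\eta]$, and $j=\dim\Hom(R,F)$ is at most $(d^2+2)n$. The points of $\fE$ with a given $F$ are determined by $K\subset\Hom(R,F)$, so they form a family of dimension at most $k(j-k)=O(n^2)$.

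The objects $F$ which do not lie in $\fM_{r\kappa}^{\mathrm{gen}}$ form a locus of dimension at most $r^2-c_4r$, by Lemmas \ref{unstable} and \ref{general}. Its preimage has codimension at least $c_4r-O(n^2)\geq n^2$. Now suppose that $F\in\fM_{r\kappa}^{\mathrm{gen}}$ and $j>2n$. By \eqref{BN}, these points of $\fE$ form a locus of codimension at least
$$(r^2-k^2)-\big(r^2-j^2+k(j-k)\big)=j(j-k)\geq n^2.\qedhere$$
\end{proof}

\subsection{Cohomology of the moduli of Ulrich bundles}

The next lemma is a relative form of Vassiliev's computation of the cohomology of $\GL_N$ \cite{Vassiliev}.

\begin{lemm}\label{conical}
Let $\cV_0,\cV_1$ be vector bundles of rank $N$ on a smooth variety. Let $W$ be the total space of $\mathcal Hom(\cV_0,\cV_1)$, and let $\iota\colon W^\times\to W$ be the inclusion of the isomorphisms. Let $\pi_k\colon W_k\to W$ be the variety of pairs consisting of a homomorphism and a $k$-dimensional subspace of its kernel. Then $\mathbf R\iota_*\ZZ$ is an iterated extension of the complexes $\mathbf R\pi_{k*}\ZZ[-k^2]$ for $0\leq k\leq N$.
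\end{lemm}

\begin{proof}
Let $\Phi$ be the space of pairs $(A,h)$, where $A\in W$ and $h$ is a positive semidefinite Hermitian tensor in $\ker A\otimes\overline{\ker A}$. Let $p\colon\Phi\to W$ be the projection. It is a homeomorphism over $W^\times$. Every other fiber is homeomorphic to a closed half-space, and so has no cohomology with compact support. Hence $\mathbf Rp_!\ZZ\cong\iota_!\ZZ$.

Stratify $\Phi$ by the rank of $h$. Taking the image of $h$ makes the stratum of rank $k$ a bundle of open convex cones of real dimension $k^2$ over $W_k$. This bundle is orientable because $\GL_k(\CC)$ is connected. Since $\pi_k$ is proper, $\iota_!\ZZ$ is an iterated extension of the complexes $\mathbf R\pi_{k*}\ZZ[-k^2]$.

Now apply Verdier duality and shift by $-2\dim W$. This turns $\iota_!\ZZ$ into $\mathbf R\iota_*\ZZ$. It preserves each $\mathbf R\pi_{k*}\ZZ[-k^2]$, because $W_k$ is smooth of dimension $\dim W-k^2$.
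\end{proof}

We can now prove a more precise form of Theorem \ref{intro}(1).

\begin{theo}\label{main}
For $r$ large and $n=\lfloor\varepsilon\sqrt r\rfloor$, there are a smooth variety $Y^\times$ and $(n^2-2)$-equivalences
$$\fU_r\longleftarrow Y^\times\longrightarrow\BU\times F_d\times\U^{2g}$$
which commute, up to homotopy, with the maps to $\bB$.
\end{theo}

\begin{proof}
Take $Y\to\fM_{r\kappa}$ as in Proposition \ref{approx}, with $\nu\geq n^2$. Let $Y^\circ$ be the preimage of $\fM^\circ$, and put $Z_k=\fZ_k\times_{\fM^\circ}Y^\circ$. The maps $Z_k\to\fZ_k$ are $n^2$-equivalences for $k\leq n$.

Since $Y$ is projective, \eqref{van} allows us to represent $\RHom(R,\cF)$ by a map of vector bundles $\alpha\colon\cV_0\to\cV_1$. The two bundles have the same rank $N$, because $\chi(R,\kappa)=0$. By adding a trivial summand we may assume that $N\geq2n^2$. Let $Y^\times\subset Y^\circ$ be the locus where $\alpha$ is invertible. By Lemma \ref{ulrich}, it is the preimage of $\fU_r\cap\fM^\circ$. Hence $Y^\times\to\fU_r$ is an $n^2$-equivalence.

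Form $W$, $W^\times$ and $W_k$ over $Y^\circ$ as in Lemma \ref{conical}, and view $\alpha$ as a section of $W$. At a point lying over $F$, the derivative of $\alpha$ normal to the stratum of constant rank is induced by the Yoneda map
$$\Ext^1(F,F)\to\Hom\big(\Hom(R,F),\Ext^1(R,F)\big).$$
This map is surjective by Lemmas \ref{petri} and \ref{evaluation}, and $Y\to\fM_{r\kappa}$ is smooth. So $\alpha$ is transverse to the rank stratification of $W$, which is a Whitney stratification. It follows that $\alpha^*\mathbf R\iota_*\ZZ$ is the derived direct image of $\ZZ$ under $Y^\times\to Y^\circ$. By proper base change, $\alpha^*\mathbf R\pi_{k*}\ZZ$ is the derived direct image of $\ZZ$ under $Z_k\to Y^\circ$.

By Lemma \ref{conical}, the restriction map $H^*(W^\times)\to H^*(Y^\times)$ therefore comes from a map of finitely filtered complexes, whose graded pieces induce the restriction maps
\begin{equation}\label{graded}
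H^{i-k^2}(W_k)\to H^{i-k^2}(Z_k).
\end{equation}
We claim that these are isomorphisms for $i\leq n^2$. If $k>n$, both sides vanish. If $k\leq n$, consider the composite
$$Z_k\to W_k\to\Gr(k,\cV_0)\to Y^\circ\times\BU(k)\to\bB\times\BU(k).$$
The second map is the projection of a vector bundle. The third is an $n^2$-equivalence because $N$ is large. The fourth is one by the case $k=0$ of Proposition \ref{strata}, and the composite is one by the same proposition. This proves the claim. Thus $\alpha\colon Y^\times\to W^\times$ is an $(n^2-1)$-equivalence.

Finally, $W^\times\to Y^\circ$ is a bundle with fiber $\GL_N$. Stabilization gives a $2N$-connected map from $W^\times$ to the homotopy fiber of $[\cV_0]-[\cV_1]\colon Y^\circ\to\BU$. By \eqref{index}, this homotopy fiber is the pullback along $\tau\colon Y^\circ\to\bB$ of the principal fibration
$$\U\to\BU\times F_d\times\U^{2g}\to\bB.$$
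Since $\tau$ is an $n^2$-equivalence and $H^*(\U)$ is free, a comparison of Serre spectral sequences completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Part (1) follows from Theorem \ref{main}, with any $c<\varepsilon^2$.

If an Ulrich bundle $E$ is not stable, then $E(-1)$ is not $\sigma$-stable. By Lemma \ref{unstable}, after decreasing $c$, part (1) therefore also holds for the substack $\fU_r^s$ of stable bundles. This substack is a $\Gm$-gerbe over $M^s(r)$. On a fiber $B\Gm$, the family is $E(-1)\otimes L$, so $c_1(u)$ restricts to $r\,c_1(L)$. By the Leray--Hirsch theorem over $\mathbb Q$, the Poincar\'e series of $M^s(r)$ is $1-t^2$ times that of $\fU_r^s$. Since $F_d$ is rationally trivial, (2) follows.

The fiber $B\Gm$ is simply connected, so $H_1(M^s(r))=H_1(\fU_r^s)=\ZZ^{2g}\oplus\ZZ/d$. The group $H^2(\fU_r^s)$ is generated by $c_1(u)$, products of classes of degree one, and torsion classes. Its image in $H^2(B\Gm)=\ZZ$ is therefore $r\ZZ$. The class of the gerbe in $H^3(M^s(r))$ is the transgression of a generator of $H^2(B\Gm)$, so it has order $r$. This proves (3).
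\end{proof}

Theorem \ref{intro} is a statement about cohomology. We expect that the homotopy groups of $\fU_r$ also stabilize to those of $\BU\times F_d\times\U^{2g}$, but we do not prove this, and we have not made the constant $c$ explicit. The Fano 3-folds of index 2 and degree 1 or 2 are not covered, since the vanishing \eqref{van} is not available for them.

\end{document}
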